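\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
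\DeclareMathOperator{\Hom}{Hom}

\title{Multipliers, spectra and Schwartz spaces in $L^p$\\ for semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=G/H$ be a semisimple symmetric space of any rank and signature. For functions of a fixed $K$-type we prove a holomorphic $L^p$ multiplier theorem, determine the $L^p$-spectrum of the Laplace--Beltrami operator, and characterize the Fourier image of the $L^p$-Schwartz space for every $0<p<2$.

For Riemannian symmetric spaces, theorems of this kind are due to Clerc--Stein, Taylor and Trombi--Varadarajan. In the general case each series in the Plancherel formula has its own tube domain, the tubes are coupled by linear relations, and the spectrum is a finite union of points and of parabolic regions of different widths.
\end{abstract}

\noindent{\small\textbf{Mathematics Subject Classification (2020)} --- Primary: 43A85; Secondary: 22E30, 42B15, 58J50.}

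\section*{Introduction}

On a manifold with exponential volume growth, the spectral theory of the Laplacian on $L^p$ depends on $p$. For a Riemannian symmetric space of non-compact type this dependence is governed by the tube
$$ \eps\conv(W\rho)+i\fa, \qquad \eps=|2/p-1|. $$
Decaying multipliers that are holomorphic near the tube are bounded on $L^p$, by Clerc--Stein~\cite{CS74} and Anker~\cite{Ank90}. The $L^p$-spectrum of the Laplacian is the image of the tube under its symbol, see Lohou\'e--Rychener~\cite{LR82} and Taylor~\cite{Tay89}. The $K$-invariant $L^p$-Schwartz space is isomorphic to a Schwartz space on the tube, by Trombi--Varadarajan~\cite{TV71} (see also \cite{Ank91}).

For a general semisimple symmetric space $X=G/H$, the two ends of the scale are understood. The $L^2$ theory is due to Delorme~\cite{Del98} and van den Ban--Schlichtkrull~\cite{BS05}, and the Paley--Wiener theorem for $K$-finite functions is proved in \cite{BS06}. The range in between has remained open beyond split rank one. Andersen~\cite{And01} treated the $L^p$-Schwartz spaces of real hyperbolic spaces for a fixed $K$-type. Recently Pusti--Sitiraju~\cite{PS26} treated $K$-invariant functions in split rank one, provided that the boundary of the strip contains no pole. The difficulty is that the Plancherel decomposition does not respect $L^p$: the contribution of a single series need not be in $L^p$, even for a test function.\\

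In this paper we prove all three theorems for every $X$. Let $\tau$ be an irreducible representation of a maximal compact subgroup $K$, and let $L^p(X:\tau)$ be the space of $\tau$-spherical $L^p$-functions. The Fourier transform has one component $\calF_F$ for each set $F$ of simple roots. It is a function on a subspace $i\fa_F\subseteq i\fa$, with values in a finite-dimensional space $\calA_F$ built from the discrete series of a Levi subgroup. An invariant differential operator $D\in\D(X)$ becomes multiplication by a matrix polynomial $\mu_F(D:\nu)$. We put
$$ T_F^\eps=\big(\eps\conv(W\rho)\cap\fa_F\big)+i\fa_F. $$

\begin{thmalph}[see Theorem~\ref{thm:Multipliers}]\label{thm:A}
Let $1\leq p<\infty$, $\eps>|2/p-1|$ and $D_1,\ldots,D_r\in\D(X)$. Let $h$ be holomorphic near the joint eigenvalues of the $\mu_F(D_i:\nu)$, for all $F$ and all $\nu\in T_F^\eps$. Assume that the matrices $h(\mu_F(D_1:\nu),\ldots,\mu_F(D_r:\nu))$ and their derivatives decrease rapidly on these tubes. Then $h(D_1,\ldots,D_r)$ is bounded on $L^p(X:\tau)$.
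\end{thmalph}

Let $-\Box$ be the Laplace--Beltrami operator of $X$. We write $S_F$ for the finite set of eigenvalues on $\calA_F$ of the corresponding operator $\Box_F$ of the Levi subgroup, and $\rho_F$ for the projection of $\rho$ to $\fa_F$.

\begin{thmalph}[see Theorem~\ref{thm:Spectrum}]
For $1\leq p<\infty$ the spectrum of $\Box$ on $L^p(X:\tau)$ is
$$ \bigcup_F\big\{s+|\rho_F|^2(1+\zeta^2):\ s\in S_F,\ |\IM\zeta|\leq|2/p-1|\big\}. $$
\end{thmalph}

For the last result we multiply $\calF_F$ by a polynomial which removes the poles of the Eisenstein integrals.

\begin{thmalph}[see Theorem~\ref{thm:Schwartz}]\label{thm:C}
Let $0<p<2$ and $\eps=2/p-1$. The Fourier transform is a topological isomorphism from the $L^p$-Schwartz space $\calC^p(X:\tau)$ onto the space of families $(\varphi_F)$ of holomorphic Schwartz functions on the tubes $T_F^\eps$ which satisfy all linear relations that hold between derivatives of Eisenstein integrals in these tubes.
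\end{thmalph}

No value of $p$ is excluded in Theorem~\ref{thm:C}, so poles may lie on the boundary of the tubes.\\

The method comes from the work of Frahm--Spilioti~\cite{FS23}, which in turn follows Hilgert--Pasquale~\cite{HP09}. They continue the resolvent on pseudo-Riemannian hyperbolic spaces by shifting the contour in the inversion formula, and find that some of the resulting residues cancel against the discrete series. We use this cancellation to gain decay, and we carry it out in all ranks. Given $c\in\fa$, we move every contour to the foot of the perpendicular from $c$. The main observation (Lemma~\ref{lem:Shift}) is that a contour which starts at $b$ only produces residues over $b+\conv(W(c-b))$. We use it twice. With $b$ near $0$, it shows that the contours of the Plancherel formula stay inside the tubes. With $b$ very antidominant, it shows that all terms which decay too slowly cancel.

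We rely on the Eisenstein integrals and the residue formula of van den Ban--Schlichtkrull, which are recalled in Section~\ref{sec:Harmonic}. The existence and uniqueness parts of Lemma~\ref{lem:Shift} follow Heckman--Opdam~\cite{HO97} and \cite{BS00}; what we add is the convexity bound. Describing a Fourier image by linear relations goes back to Campoli~\cite{Cam80} and Arthur~\cite{Art83}. For groups, $L^p$-Schwartz spaces were described by Trombi~\cite{Tro81} in real rank one and by Barker~\cite{Bar88} for $\mathrm{SL}(2,\R)$. The preprint \cite{Oya19} announces a description for reductive groups, which we do not use.\\

As in \cite{Art83,BS06}, the $K$-type is fixed and the relations are not listed explicitly. We do not control the dependence of the constants on $\tau$. Also, Theorem~\ref{thm:A} asks for a slightly enlarged tube and for rapid decay, so it does not contain the finer boundary results of \cite{Ank90}.

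\section{Semisimple symmetric spaces}

We fix notation and state two elliptic estimates. Throughout, $C$ and $N$ denote constants which may change from line to line.

\subsection{Roots and flats}

Let $G$ be a connected semisimple Lie group with finite center, $\sigma$ an involution of $G$, and $H$ an open subgroup of $G^\sigma$. We assume that $X=G/H$ is non-compact. Let $K$ be a $\sigma$-stable maximal compact subgroup, and let $\mathfrak g=\mathfrak k+\mathfrak p=\mathfrak h+\mathfrak q$ be the usual decompositions. Choose $\fa$ maximal abelian in $\mathfrak p\cap\mathfrak q$ and identify it with its dual by the Killing form, which we extend bilinearly to $\fa_\C$.

The roots of $\fa$ in $\mathfrak g$ form a root system $\Sigma$ which spans $\fa$. Let $W$ be its Weyl group, $\Delta\subseteq\Sigma^+$ the simple and the positive roots, $(\varpi_\beta)$ the basis dual to $\Delta$, and $\fa^+$ the open positive chamber. Let $\rho$ be the half sum of the positive roots with multiplicities. The polytope $\Pi=\conv(W\rho)$ is symmetric and has $0$ in its interior. We write $\lambda\preceq\lambda'$ if $\lambda'-\lambda$ is a non-negative combination of simple roots.

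A \emph{flat} is an intersection of hyperplanes $\alpha^\perp$, $\alpha\in\Sigma$; this includes $\fa$ and $\{0\}$. The orthogonal projection $\lambda\mapsto\lambda_V$ onto a flat $V$ is the average over the pointwise stabilizer of $V$ in $W$. We have
\begin{equation}\label{eq:Convex}
\lambda_V\in\conv(W\lambda), \qquad\text{and}\qquad \conv(W\lambda)\preceq\lambda\quad\text{if $\lambda$ is dominant.}
\end{equation}
For $F\subseteq\Delta$ let $\fa_F=F^\perp$, let $W_F$ be its pointwise stabilizer, and let $W^F=\{w\in W:wF\subseteq\Sigma^+\}$. The maps $w|_{\fa_F}$, $w\in W^F$, are distinct.

\subsection{Polar coordinates}

There is a finite set of elements $v\in N_K(\fa)$ such that every $x\in X$ can be written as $x=k\exp(Y)vH$ with $k\in K$ and a unique $Y=x^+\in\overline{\fa^+}$. On the open dense set $X_+=\{x:x^+\in\fa^+\}$ the element $v$ is unique as well. The invariant measure is $j_v(Y)e^{2\ip\rho Y}\,dY\,dk$ with $j_v$ bounded. If $x=gH$, then $g\sigma(g)^{-1}\in K\exp(2x^+)K$. Hence $|(g'x)^+-x^+|$ is bounded for $g'$ in a compact subset of $G$.

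A \emph{weight} is a positive function $\omega$ on $X$ with $\omega(gx)\leq C_\omega\,\omega(x)$ for all $g$ in a fixed compact neighborhood of the identity. Examples are $(1+|x^+|)^{\pm1}$ and
$$ \omega_\lambda(x)=e^{\ip{\lambda-\rho}{x^+}}\qquad(\lambda\in\fa). $$
With $d(x)=\min\{1,\ip\beta{x^+}:\beta\in\Delta\}$ we put
$$ \|f\|_\omega=\sup_X\frac{\|f\|}{\omega},\qquad \|f\|_{\omega,N}=\sup_{X_+}\frac{d^N\|f\|}{\omega}. $$

\subsection{Spherical functions}

Fix an irreducible unitary representation $(\tau,V_\tau)$ of $K$. A function $f:X\to V_\tau$ is \emph{$\tau$-spherical} if $f(kx)=\tau(k)f(x)$. Every $K$-finite function on $X$ is a finite sum of components of such functions. For $0<p\leq2$ and $\eps=2/p-1$, the space $\calC^p(X:\tau)$ consists of all $f\in C^\infty(X:\tau)$ for which the seminorms
$$ \|L_uf\|_\omega,\qquad \omega=(1+|x^+|)^{-n}\omega_{-\eps\rho},\quad u\in U(\mathfrak g),\ n\in\N, $$
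are finite. Here $L$ is the left-regular representation.

The operator $-\Box$ is given by the Casimir element. Since the Casimir element of $K$ is a scalar on $V_\tau$, the operator $\Box$ agrees on $C^\infty(X:\tau)$, up to an additive constant, with $\Lambda=-\sum L_{Z_i}^2$, where $(Z_i)$ is an orthonormal basis of $\mathfrak g$. Thus $g\mapsto f(gx)$ satisfies elliptic estimates near the identity which are uniform in $x$. In particular, for each weight $\omega$ and $u\in U(\mathfrak g)$ there is $k$ with
\begin{equation}\label{eq:Elliptic}
\|L_uf\|_\omega\leq C\sum_{l\leq k}\|\Box^lf\|_\omega.
\end{equation}
The next lemma removes the factor $d^N$. It is proved in Appendix~\ref{app:Walls}.

\begin{lem}\label{lem:Walls}
Let $\omega$ be a weight and $N\in\N$.
\begin{enumerate}[(1)]
\item There is $C$, depending on $\omega$ only through $C_\omega$, such that all $f\in C^\infty(X:\tau)$ with $\|f\|_\omega<\infty$ satisfy
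$$ \|f\|_\omega\leq C\big(r^N\|f\|_{\omega,N}+r^{-2}\|\Box f\|_\omega\big)\qquad(r\geq1). $$
\item Fix $R>0$. If $f$ is a tuple of fixed length of smooth $\tau$-spherical functions with $f=O(e^{R|x^+|})$ and $\Box f=fB$ for a matrix $B$, then
$$\|f\|_\omega\leq C(1+\|B\|)^{N/2}\|f\|_{\omega,N}.$$
\end{enumerate}
\end{lem}

\section{Harmonic analysis on $X$}\label{sec:Harmonic}

We recall the results of van den Ban--Schlichtkrull that we need and deduce growth estimates for Eisenstein integrals. From now on $\eps>0$ is fixed. The real parts of all parameters stay in a fixed large ball, and statements about holomorphy and growth refer to the tube over this ball.

\subsection{Residual operators and exponential series}

A \emph{root polynomial} on a flat $V$ is a product of functions $\nu\mapsto\ip\alpha\nu-s$ with $\alpha\in\Sigma\setminus V^\perp$ and $s\in\R$. For flats $V\subseteq U$, a \emph{residual operator} from $U$ to $V$ is a finite sum
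$$ Dg(\nu)=\sum_ir_i(\nu)\,(\partial_ig)(\zeta_i+\nu)\qquad(\nu\in V_\C), $$
acting on holomorphic functions $g$. The $r_i$ are rational functions whose denominators are root polynomials. The points $\zeta_i$ and the directions of the constant coefficient operators $\partial_i$ lie in $U\cap V^\perp$. The $\zeta_i$ that remain after collecting terms form the support $\supp D$.

A \emph{Laurent operator} $\calR$ acts on quotients $g/q$ by root polynomials in such a way that each map $g\mapsto\calR(g/q)$ is a residual operator, with support in a fixed finite set. The operators of this name in \cite{BS00} have this property when their support is real.

If $\varphi$ is holomorphic, each transversal derivative $\partial\varphi(\zeta+\nu)$ can be computed from $g=q\varphi$ by a residual operator supported at $\zeta$. Indeed, the factors of $q$ that vanish on $\zeta+V$ form a homogeneous polynomial in the transversal variable, and multiplication by it is injective on the Taylor terms of each degree.

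An \emph{exponential series} over $V$ is a function on $V_\C\times X_+$ of the form
$$ \Phi(\nu:x)=\tau(k)\sum_{\xi\in\Xi}e^{\ip{\nu+\xi-\rho}{Y}}P_{v,\xi}(\nu,Y)\qquad(x=k\exp(Y)vH). $$
Here $\Xi\subseteq\fa$ is a finite union of sets $\xi_0-\N\Delta$, and the $P_{v,\xi}(\nu,\cdot)$ are polynomials of bounded degree in $Y-Y_V$. We require a root polynomial $q$, called a \emph{denominator} of $\Phi$, such that $qP_{v,\xi}$ is holomorphic in $\nu$ and
$$ \|q(\nu)P_{v,\xi}(\nu,Y)\|\leq C(1+|\nu|+|\xi|+|Y-Y_V|)^N. $$
The \emph{exponents} of $\Phi$ are the $\xi$ with some $P_{v,\xi}\neq0$. For fixed $\nu$, the sum of such a series determines its terms. By Cauchy's estimates, applying a residual operator $D$ to $q\Phi$ gives again an exponential series, with exponents shifted by $\supp D$.

A condition holds for \emph{generic} $c\in\fa$ if it holds outside a locally finite union of affine hyperplanes.

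\begin{lem}\label{lem:Series}
Let $\Phi$ be an exponential series over $V$ with denominator $q$. Suppose that $\xi+\RE\nu\preceq\lambda$ for all its exponents $\xi$.
\begin{enumerate}[(1)]
\item Uniformly for bounded $\lambda$ and $\RE\nu$,
$$ \|q(\nu)\Phi(\nu:x)\|\leq C(1+|\nu|+|x^+|)^Nd(x)^{-N}\omega_\lambda(x). $$
\item If $\lambda=c$ is generic and $\RE\nu=(wc)_V$ for some $w\in W$, then
$$ \|\Phi(\nu:x)\|\leq C_c(1+|\nu|)^Nd(x)^{-N}\omega_c(x). $$
The excluded hyperplanes depend only on $V$, $q$ and $\Xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda-\RE\nu-\xi=\sum t_\beta\beta$ with $t_\beta\geq0$, and let $t=\sum t_\beta$. The $\xi$-term of $q\Phi$ is at most
$$ C(1+|\nu|+t+|Y-Y_V|)^N\,e^{-\sum t_\beta\ip\beta Y}\,\omega_\lambda(x). $$
The exponential is at most $e^{-td(x)}$, and the number of $\xi$ with $t\leq n$ grows polynomially in $n$. This gives (1).

In (2), $|q|$ is bounded below on the contour for generic $c$, and
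$$ t_\beta=\ip{c}{\varpi_\beta-w^{-1}(\varpi_\beta)_V}-\ip\xi{\varpi_\beta}. $$
If $\varpi_\beta\notin V$, its projection is strictly shorter, so the first term is a non-zero linear function of $c$. The second term lies in finitely many cosets of $\mathbb Z$. For generic $c$ we therefore have $t_\beta\geq t_0>0$ for all such $\beta$ and all exponents $\xi$. Since
$$ Y-Y_V=\sum_{\varpi_\beta\notin V}\ip\beta Y\big(\varpi_\beta-(\varpi_\beta)_V\big), $$
the powers of $|Y-Y_V|$ are absorbed by the square root of the exponential. The remaining sum is estimated as before.
\end{proof}

\subsection{Eisenstein integrals}

For $F\subseteq\Delta$ let $M_FA_FN_F$ be the associated standard $\sigma$-parabolic subgroup. Let $\calA_F$ be the direct sum of the discrete parts of the spaces
$$L^2(M_F/M_F\cap vHv^{-1}:\tau|_{K\cap M_F}),$$
where $v$ runs through representatives of the open $H$-orbits on the corresponding flag manifold. This is a finite-dimensional Hilbert space. Minus the Casimir element of $M_F$, formed with the Killing form of $\mathfrak g$, acts on it by a self-adjoint operator $\Box_F$.

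The normalized Eisenstein integral $E_F(\nu:x)\in\Hom(\calA_F,V_\tau)$ is smooth and $\tau$-spherical in $x$, and meromorphic in $\nu\in\fa_{F,\C}$. We put $E_F^*(\nu:y)=E_F(-\bar\nu:y)^*$.

\begin{thm}[{see \cite[\S7 and Theorem 9.1]{BS97}, \cite[\S\S2--3]{BS99}, \cite{BS12} and \cite[\S\S8--18]{BS05}}]\label{thm:Eisenstein}
\leavevmode
\begin{enumerate}[(1)]
\item There is an exponential series $E_+$ over $\fa$ with exponents in $-\N\Delta$ such that
$$ E_\emptyset(\lambda:x)=\sum_{s\in W}E_+(s\lambda:x)C(s:\lambda)\qquad(x\in X_+). $$
After multiplication by a root polynomial, the functions $C(s:\cdot)$ are holomorphic and of polynomial growth.
\item $E_F$ is obtained from $E_\emptyset$ by a Laurent operator from $\fa$ to $\fa_F$ with matrix coefficients. It is regular on $i\fa_F$, and $\psi\mapsto E_F(\nu:\cdot)\psi$ is injective for generic $\nu$. For a suitable root polynomial $q$, the function $qE_F$ is holomorphic and bounded by $C(1+|\nu|)^Ne^{R|x^+|}$.
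\item For $D\in\D(X)$ we have $DE_F(\nu:\cdot)=E_F(\nu:\cdot)\mu_F(D:\nu)$. The $\mu_F(D:\nu)$ commute, depend polynomially on $\nu$, and satisfy $\mu_F(D:-\bar\nu)^*=\mu_F(D^*:\nu)$. For the Laplacian,
\begin{equation}\label{eq:Symbol}
\mu_F(\nu):=\mu_F(\Box:\nu)=\Box_F+|\rho_F|^2-\ip\nu\nu.
\end{equation}
\end{enumerate}
\end{thm}

Grouping the sum in (1) into cosets $wW_F$ and applying (2), we obtain
\begin{equation}\label{eq:Expansion}
E_F(\nu:x)=\sum_{w\in W^F}\Phi_{F,w}(w\nu:x)\qquad(x\in X_+),
\end{equation}
where $\Phi_{F,w}$ is an exponential series over $w\fa_F$.

\subsection{The inversion formula}

By Theorem~\ref{thm:Eisenstein}~(2) we can fix a root polynomial $\pi_F$ without zeros on $i\fa_F$ such that $e_F(\nu:y)=\pi_F(\nu)E_F^*(\nu:y)$ is holomorphic. We write $e=(e_F)_F$ and define $\calF=(\calF_F)_F$ and $\calJ$ by
$$ \calF_Ff(\nu)=\int_Xe_F(\nu:y)f(y)\,dy,\qquad \calJ\varphi(x)=\sum_{F\subseteq\Delta}\int_{i\fa_F}E_F(\nu:x)\frac{\varphi_F(\nu)}{\pi_F(\nu)}\,d\nu. $$
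The positive constants in \cite[Theorem 21.2]{BS05}, for a positive residue weight, are included in the measures $d\nu$.

\begin{thm}[{see \cite[\S\S19--23]{BS05}}]\label{thm:Plancherel}
The maps $\calF$ and $\calJ$ are continuous between $\calC^2(X:\tau)$ and $\bigoplus_F\calS(i\fa_F)\otimes\calA_F$. They satisfy $\calJ\calF=\mathrm{id}$ and intertwine $D$ with $\mu(D)$. The image of $\calF$ is defined by functional equations
$$\varphi_{F'}(s\nu)=M_{F',F}(s:\nu)\varphi_F(\nu)\qquad(s\in W,\ s\fa_F=\fa_{F'},\ \nu\in i\fa_F),$$
and these equations also hold for $\varphi=e(\cdot:y)u$, where $y\in X$ and $u\in V_\tau$.
\end{thm}

The inversion formula is obtained by a residue calculus, which we also need.

\begin{thm}[{see \cite[Theorems 3.15 and 3.16]{BS00}, \cite[\S5]{BS99} and \cite[(1.2) and \S13]{BS05}}]\label{thm:Residues}
There are Laurent operators $\calR_F$ from $\fa$ to $\fa_F$, supported in $-\sum_{\alpha\in F}\R_{\geq0}\alpha$, with the following properties.
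\begin{enumerate}[(1)]
\item Let $\eta$ be sufficiently antidominant, and let $b_F$ be a sufficiently small point in the open positive chamber of $\fa_F$. Let $\Psi=g/q$, where $g$ is entire and rapidly decreasing on tubes with bounded base, and the zero set of the root polynomial $q$ consists of polar hyperplanes of $E_+$ or $E_\emptyset^*$. Then, with a suitable normalization of $d\lambda$,
$$ \int_{\eta+i\fa}\Psi\,d\lambda=\sum_{F\subseteq\Delta}\sum_{w\in W^F}\int_{b_F+i\fa_F}\calR_F(\Psi\circ w)\,d\nu. $$
\item For $x\in X_+$, $y\in X$ and $\Psi_{x,y}=E_+(\cdot:x)E_\emptyset^*(\cdot:y)$,
$$ \sum_{w\in W^F}\calR_F(\Psi_{x,y}\circ w)(\nu)=E_F(\nu:x)E_F^*(\nu:y). $$
\end{enumerate}
\end{thm}

For generic $\nu$ the points $w\nu$, $w\in W^F$, have distinct imaginary parts. Comparing expansions in $x$, we can therefore split (2) into the identities
\begin{equation}\label{eq:Split}
\calR_F(\Psi_{x,y}\circ w)(\nu)=\Phi_{F,w}(w\nu:x)E_F^*(\nu:y)\qquad(w\in W^F).
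\end{equation}
The exponents on the left lie in $w\supp\calR_F-\N\Delta$, and $wF\subseteq\Sigma^+$. For generic $\nu$ the ranges of the maps $E_F^*(\nu:y)$ span $\calA_F$. It follows that
\begin{equation}\label{eq:Tempered}
\xi\preceq0\quad\text{for all exponents $\xi$ of $\Phi_{F,w}$.}
\end{equation}

\subsection{Growth of Eisenstein integrals}

\begin{prop}\label{prop:Growth}
\leavevmode
\begin{enumerate}[(1)]
\item For every derivative $\partial$ in $\nu$ there are $C$ and $N$ such that
$$ \|\partial e_F(\nu:y)\|\leq C(1+|\nu|)^N(1+|y^+|)^N\omega_{\eps\rho}(y)\qquad(\nu\in T_F^\eps,\ y\in X). $$
\item Let $V\subseteq\fa_F$ be a flat and $w\in W$. Let $\zeta$ and the directions of $\partial$ lie in $\fa_F\cap V^\perp$. If $c\in\eps\Pi$ is generic and antidominant, and $\zeta+(wc)_V\in\conv(Wc)$, then
$$ \|\partial e_F(\zeta+\nu:y)\|\leq C(1+|\nu|)^N\omega_{-c}(y)\qquad(\nu\in(wc)_V+iV,\ y\in X). $$
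\end{enumerate}
\end{prop}

\begin{proof}
The adjoint of $e_F(\nu:y)$ is $\widetilde E(-\bar\nu:y)$, where $\widetilde E(\nu:y)=\pi_F(-\nu)E_F(\nu:y)$ is holomorphic. So it suffices to estimate $\widetilde E$. We first let $y\in X_+$.

For (1), put $r=(1+|y^+|)^{-1}$ and let $\nu'$ be within distance $r$ of $T_F^\eps$. By \eqref{eq:Convex} and \eqref{eq:Tempered}, Lemma~\ref{lem:Series}~(1) applies to each term of \eqref{eq:Expansion} at $\nu'$, with $\lambda=(\eps+Cr)\rho$. Note that $\omega_\lambda(y)\leq C\omega_{\eps\rho}(y)$. Cauchy's estimates on a ball of radius $r$ remove the denominator and bound the derivatives, at the cost of a power of $r^{-1}$. This gives (1) with an additional factor $d(y)^{-N}$.

For (2), compute the transversal derivative of $\widetilde E$ along $-\zeta+V$ by a residual operator, and apply it to each term of \eqref{eq:Expansion}. We obtain a sum of exponential series over the flats $w'V$, $w'\in W^F$, evaluated at real part $(-w'wc)_{w'V}$. Their exponents are $\xi-w'\zeta$ with $\xi\preceq0$. By \eqref{eq:Convex},
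$$ \xi-w'\big(\zeta+(wc)_V\big)\preceq-c. $$
Lemma~\ref{lem:Series}~(2), applied with $-c$, gives (2) with an additional factor $d(y)^{-N}$.

In both cases consider the tuple of all derivatives of $\widetilde E$ of the given kind, up to a fixed order. By \eqref{eq:Symbol} it satisfies $\Box f=fB$ with $\|B\|\leq C(1+|\nu|)^2$. It has exponential growth by Theorem~\ref{thm:Eisenstein}~(2). Lemma~\ref{lem:Walls}~(2) now removes the factor $d(y)^{-N}$.
\end{proof}

\subsection{Relations}

Let $\calS(T_F^\eps)$ be the space of functions which are holomorphic in the interior of $T_F^\eps\subseteq\fa_{F,\C}$ and whose derivatives extend continuously to $T_F^\eps$ with rapid decay. We put
$$ \calS^\eps=\bigoplus_F\calS(T_F^\eps)\otimes\calA_F,\qquad |\varphi|_n=\max_{F,\,|\kappa|\leq n}\ \sup_{\nu\in T_F^\eps}(1+|\nu|)^n\|\partial^\kappa\varphi_F(\nu)\|. $$
A \emph{relation} is a finite sum
$$ \ell(\varphi)=\sum_i\big(\partial_i\varphi_{F_i}(\nu_i)\,\big|\,\psi_i\big)\qquad(\nu_i\in T_{F_i}^\eps,\ \psi_i\in\calA_{F_i}) $$
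which vanishes on $e(\cdot:y)u$ for all $y\in X$ and $u\in V_\tau$. Let $\calZ^\eps\subseteq\calS^\eps$ be the closed subspace on which all relations vanish.

\begin{lem}\label{lem:Calculus}
Let $D_1,\ldots,D_r\in\D(X)$, and let $h$ be holomorphic near the joint eigenvalues of the $\mu_F(D_i:\nu)$, for all $F$ and $\nu\in T_F^\eps$. Put $m=h(\mu(D_1),\ldots,\mu(D_r))$. If $\ell$ is a relation, then so is $\varphi\mapsto\ell(m\varphi)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Eisenstein}~(3), $\mu(D)e(\cdot:y)$ arises from $e(\cdot:y)$ by differentiation in $y$. This proves the claim for polynomials $h$. In general, $\ell(m\varphi)$ only depends on a finite jet of $h$ at finitely many points, so $h$ can be replaced by a polynomial.
\end{proof}

In particular, $\mu=(\mu_F)$ and $e^{-t\mu}$, $t>0$, preserve $\calZ^\eps$. A \emph{jet seminorm} is a finite sum of seminorms
$$ \sup_{\nu\in S}\ \max_\partial\,(1+|\nu|)^n\|\partial\varphi_F(\nu)\|, $$
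where $S\subseteq T_F^\eps$ and $\partial$ runs through the monomials of order at most $n$ in the directions of a subspace of $\fa_F$. The following lemma is proved in Appendix~\ref{app:Walls}.

\begin{lem}\label{lem:Packets}
Let $\omega$ be a weight and $\mathsf n$ a jet seminorm such that $\|\calJ\varphi\|_{\omega,N}\leq C\mathsf n(\varphi)$ for all $\varphi\in\calZ^\eps$. Then
$$ \|\calJ\varphi\|_\omega\leq C'\sum_{l\leq N+1}\mathsf n(\mu^l\varphi)\qquad(\varphi\in\calZ^\eps). $$
\end{lem}

\section{Shifting the contour}

We now move all contours in the inversion formula towards a common center $c\in\fa$.

\subsection{A convexity bound for residues}

\begin{lem}\label{lem:Shift}
Let $U$ be a flat and $q$ a root polynomial on $U$. There is a finite set $\mathcal E\subseteq\R$ with the following property. Let $b\in U$ satisfy $q(b)\neq0$, and let $c\in\fa$ satisfy
\begin{equation}\label{eq:Generic}
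\ip\alpha{c_V}\notin\mathcal E\qquad\text{for all flats $V\subseteq U$ and all $\alpha\in\Sigma\setminus V^\perp$.}
\end{equation}
Put $\Omega=b+\conv\{(c-b)_V:V\subseteq U\text{ a flat}\}$.
\begin{enumerate}[(1)]
\item There are residual operators $D_V$ from $U$ to the flats $V\subseteq U$, whose denominators only have factors $\ip\alpha\nu-s$ with $s\in\mathcal E$, such that
\begin{equation}\label{eq:Shift}
\int_{b+iU}\frac gq=\sum_{V\subseteq U}\int_{c_V+iV}D_Vg
\end{equation}
for all $g$ which are holomorphic and rapidly decreasing on the tube over a neighborhood of $\Omega$ in $U$. Moreover,
\begin{equation}\label{eq:Support}
\supp D_V+c_V\subseteq\Omega\subseteq b+\conv\big(W(c-b)\big).
\end{equation}
\item Residual operators $D_V$ which are regular on $c_V+iV$ are uniquely determined by \eqref{eq:Shift} for the functions $g(\lambda)=P(\lambda)e^{\ip\lambda\lambda}$, $P$ a polynomial. In particular, they do not change when $b$ and $c$ move continuously subject to $q(b)\neq0$ and \eqref{eq:Generic}.
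\end{enumerate}
\end{lem}

\begin{proof}
We begin with (2). Suppose that the right side of \eqref{eq:Shift} vanishes for all these $g$. Write $D_V$ as the sum of its parts $D_L$ supported on the affine subspaces $L=\zeta+V$. If some $D_L$ is non-zero, choose such an $L$ of maximal dimension. No other $L'$ with $D_{L'}\neq0$ contains $L$. So there is a polynomial $P_0$ which vanishes to high order on all these $L'$, but not identically on $L$.

In coordinates $z$ transversal to $L$, write $D_L=\sum r_\kappa\partial_z^\kappa$, and choose $\kappa$ of maximal order with $r_\kappa\neq0$. Testing with $g=z^\kappa P_0Pe^{\ip\lambda\lambda}$ shows that all moments of $r_\kappa P_0e^{\ip\lambda\lambda}$ on the contour in $L$ vanish. This function has Gaussian decay, so it is zero, which is a contradiction. The last claim in (2) follows, because the contours can then be moved without crossing a pole.

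We prove (1) by induction on $\dim U$, the case $U=\{0\}$ being trivial. Let $\mathcal E$ contain the constants $s$ from the factors of $q$, so that $q(c_U)\neq0$. After an arbitrarily small change of $b$, the segment from $b$ to $c_U$ meets the zero hyperplanes of $q$ one at a time. Move the contour along this segment. At the end we have $\int_{c_U+iU}g/q$.

Suppose that the hyperplane $\zeta+U'$, with $U'$ a flat and $\zeta\perp U'$, is crossed at
$$ b'=b+t(c-b)_U,\qquad 0<t<1. $$
By the residue theorem in the normal direction and Fubini's theorem, this contributes an integral over $(b'-\zeta)+iU'$ of a residual operator supported at $\zeta$, applied to $g$. Its denominator $q'$ is a product of powers of the remaining factors of $q$, so $q'(b'-\zeta)\neq0$. We apply the induction hypothesis to $(U',q',b'-\zeta)$. Only finitely many pairs $(U',q')$ can occur, and we include their finite sets in $\mathcal E$.

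For flats $V\subseteq U'$ we have $(c-b'+\zeta)_V=(c-b')_V=(1-t)(c-b)_V$. Hence this step only involves values of $g$ near the tube over
$$ b+t(c-b)_U+(1-t)\conv\{(c-b)_V:V\subseteq U'\}, $$
and this set is contained in $\Omega$. We obtain \eqref{eq:Shift}, and the first inclusion in \eqref{eq:Support} up to the small change of $b$. By (2), the operators do not depend on that change, so the inclusion holds exactly. The second inclusion follows from \eqref{eq:Convex}.
\end{proof}

\subsection{The shifted inversion formula}

For a pair $j=(F,w)$ with $w\in W^F$ we put $U_j=w\fa_F$ and $b_j=wb_F$. For $\nu\in\fa_{F,\C}$ we define
$$ \varphi_j(w\nu)=\varphi_F(\nu),\qquad \Phi_j(w\nu:x)=\frac{\Phi_{F,w}(w\nu:x)}{\pi_F(\nu)},\qquad \calR_j\Psi(w\nu)=\calR_F(\Psi\circ w)(\nu). $$
A \emph{jet series} over a flat $V$ is a finite sum
$$ \Theta[\varphi](\nu:x)=\sum_\iota\Phi_\iota(\nu:x)\,(\partial_\iota\varphi_{j_\iota})(\zeta_\iota+\nu). $$
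Here the $\Phi_\iota$ are exponential series over $V\subseteq U_{j_\iota}$. The \emph{nodes} $\zeta_\iota$ and the directions of $\partial_\iota$ lie in $U_{j_\iota}\cap V^\perp$. The $\xi$-coefficient of $\Theta[\varphi]$ is a linear expression in finitely many derivatives of $\varphi$. The definition of a relation therefore gives the following statement.

\begin{lem}\label{lem:Transfer}
Let $Q$ be a common denominator of the $\Phi_\iota$. Suppose that the $\xi$-coefficient of $\Theta[e(\cdot:y)u]$ vanishes identically for all $y$ and $u$. Let $\varphi\in\calZ^\eps$. Then the $\xi$-coefficient of $Q\Theta[\varphi]$ vanishes, together with all its derivatives in $\nu$, at every $\nu$ such that $\zeta_\iota+\RE\nu\in\eps\Pi$ for all $\iota$.
\end{lem}

Fix $\eta$ as in Theorem~\ref{thm:Residues}, so antidominant that $c-\eta$ is dominant for all $c\in2\eps\Pi$. Next fix $q$ as in that theorem such that $q\Psi_{x,y}$ is holomorphic on the tube over a ball containing all points that occur below. Finally let $q_j$ be a common denominator of $\Phi_j$ and of the operator $g\mapsto\calR_j(g/q)$, and take the $b_F$ small enough that $q_j(tb_j)\neq0$ for $0<t\leq1$.

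Suppose that $c\in2\eps\Pi$ satisfies \eqref{eq:Generic} for all these polynomials. Lemma~\ref{lem:Shift} gives operators $A_V^c$ for the data $(\fa,q,\eta)$, and operators $D_{j,V}^c$ for the data $(U_j,q_j,b_j)$. We define the jet series
$$ \Theta_V^c[\varphi](\cdot:x)=\sum_{j:\,V\subseteq U_j}D_{j,V}^c\big(q_j\Phi_j(\cdot:x)\varphi_j\big). $$
It is regular on $c_V+iV$, and only finitely many different jet series arise as $c$ varies.

\begin{prop}\label{prop:Shifted}
Let $c$ be as above and in the interior of $\eps\Pi$.
\begin{enumerate}[(1)]
\item The nodes of $\Theta_V^c$ satisfy $\zeta+c_V\in\conv(Wc)$, and for all $\varphi\in\calS^\eps$,
\begin{equation}\label{eq:Shifted}
\calJ\varphi(x)=\sum_V\int_{c_V+iV}\Theta_V^c[\varphi](\nu:x)\,d\nu\qquad(x\in X_+).
\end{equation}
\item We have $\Theta_V^c[e(\cdot:y)u](\cdot:x)=A_V^c(q\Psi_{x,y}u)$. For every $c\in2\eps\Pi$ satisfying \eqref{eq:Generic}, the exponents of $A_V^c(q\Psi_{x,y}u)$ satisfy $\xi+c_V\preceq c$.
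\item For $\varphi\in\calZ^\eps$, the integrands in \eqref{eq:Shifted} do not change if we delete from each $\Phi_\iota$ all terms with $\xi+c_V\not\preceq c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $E_F/\pi_F$ is regular on $i\fa_F$, we can move the contour in $\calJ\varphi$ to $b_F+i\fa_F$. Inserting \eqref{eq:Expansion} gives
$$ \calJ\varphi(x)=\sum_j\int_{b_j+iU_j}\Phi_j(\nu:x)\varphi_j(\nu)\,d\nu. $$
Neither these integrals nor the operators $D_{j,V}^c$ change when $b_j$ is replaced by $tb_j$. For small $t$, the set $tb_j+\conv(W(c-tb_j))$ lies in the interior of $\eps\Pi$. So Lemma~\ref{lem:Shift} applies and gives \eqref{eq:Shifted}. Letting $t\to0$ in \eqref{eq:Support} locates the nodes.

(2) Let $g$ be a polynomial times $e^{\ip\lambda\lambda}$. By Theorem~\ref{thm:Residues}~(1) and Lemma~\ref{lem:Shift},
$$ \int_{\eta+i\fa}\frac gq=\sum_j\int_{b_j+iU_j}\calR_j(g/q)=\sum_V\int_{c_V+iV}\sum_jD_{j,V}^c\big(q_j\calR_j(g/q)\big). $$
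By the uniqueness in Lemma~\ref{lem:Shift}, we obtain the identity of differential operators
\begin{equation}\label{eq:TwoRoutes}
A_V^cg=\sum_jD_{j,V}^c\big(q_j\calR_j(g/q)\big).
\end{equation}
We apply it to $g=q\Psi_{x,y}u$. By \eqref{eq:Split}, the right side is then $\Theta_V^c[e(\cdot:y)u]$. The exponents of the left side lie in $\supp A_V^c-\N\Delta$. Since $c-\eta$ is dominant, \eqref{eq:Support} and \eqref{eq:Convex} give
$$ \supp A_V^c+c_V\subseteq\eta+\conv\big(W(c-\eta)\big)\preceq c. $$

(3) This follows from (1), (2) and Lemma~\ref{lem:Transfer}.
\end{proof}

Part (3) is the higher rank form of the cancellation between residues and discrete series in \cite{FS23}.

\section{Multipliers and the $L^p$-spectrum}

\subsection{Kernel estimates}

A \emph{multiplier} on the tubes $T_F^\eps$ is a family $m_F\in\calS(T_F^\eps)\otimes\End(\calA_F)$ such that $\ell\circ m$ is a relation whenever $\ell$ is. By Proposition~\ref{prop:Growth}~(1) we then have $m\,e(\cdot:y)u\in\calZ^\eps$. The operator $\calJ m\calF$ on $C_c^\infty(X:\tau)$ has the integral kernel
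$$ k_m(x,y)u=\calJ\big(m\,e(\cdot:y)u\big)(x). $$

\begin{prop}\label{prop:Kernel}
For generic antidominant $c$ in the interior of $\eps\Pi$,
$$ \|k_m(x,y)\|\leq C\,e^{-\ip\rho{x^++y^+}}\,e^{\ip c{x^+-y^+}}\qquad(x,y\in X). $$
\end{prop}

\begin{proof}
Let $\varphi\in\calZ^\eps$. We use \eqref{eq:Shifted} with the deletions allowed by Proposition~\ref{prop:Shifted}~(3), and estimate each remaining series by Lemma~\ref{lem:Series}~(2). This gives $\|\calJ\varphi\|_{\omega_c,N}\leq C\mathsf n(\varphi)$. Here $\mathsf n$ is a jet seminorm which only involves derivatives of the $\varphi_j$ transversal to $V$, on the sets $\zeta+c_V+iV$ with $\zeta$ a node of $\Theta_V^c$. By Lemma~\ref{lem:Packets},
$$ \|\calJ\varphi\|_{\omega_c}\leq C\sum_{l\leq N+1}\mathsf n(\mu^l\varphi). $$
Now take $\varphi=m\,e(\cdot:y)u$. The nodes satisfy $\zeta+c_V\in\conv(Wc)$, so Proposition~\ref{prop:Growth}~(2) applies on each of these sets. By the Leibniz rule and the rapid decay of $m$, the right side is at most $C\omega_{-c}(y)\|u\|$.
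\end{proof}

\begin{thm}\label{thm:Multipliers}
Let $m$ be a multiplier on the tubes $T_F^\eps$. If $1\leq p<2$ and $2/p-1<\eps$, then $\calJ m\calF$ is bounded on $L^p(X:\tau)$. If $m$ has the form in Lemma~\ref{lem:Calculus}, the same holds for all $1\leq p<\infty$ with $|2/p-1|<\eps$.
\end{thm}

\begin{proof}
Let $p<2$ and $\eps_0=2/p-1$. The point $-\eps_0\rho$ is strictly antidominant and lies in the interior of $\eps\Pi$. We can therefore choose finitely many points $c$ as in Proposition~\ref{prop:Kernel} whose convex hull contains $-\eps_0\rho$ in its interior. Then, for some $\delta>0$,
$$ \min_c\ip{c+\eps_0\rho}{Z}\leq-\delta|Z|\qquad(Z\in\fa). $$
For a $\tau$-spherical $f$ put $f^\flat_v(Y)=e^{\frac2p\ip\rho Y}\|f(\exp(Y)vH)\|$, so that
$$\|f\|_p^p=\sum_v\int_{\fa^+}(f_v^\flat)^p\,j_v\,dY.$$
Proposition~\ref{prop:Kernel} gives
$$ (\calJ m\calF f)^\flat_v(Y)\leq C\sum_{v'}\int_{\fa^+}e^{-\delta|Y-Y'|}f_{v'}^\flat(Y')\,j_{v'}(Y')\,dY'. $$
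As the $j_v$ are bounded, Young's inequality proves the first claim.

If $m=h(\mu(D_1),\ldots,\mu(D_r))$, the adjoint of $\calJ m\calF$ is the operator of the same form for $D_1^*,\ldots,D_r^*$ and $\overline{h(\bar z)}$. This follows from Theorem~\ref{thm:Eisenstein}~(3), since the tubes are stable under $\nu\mapsto-\bar\nu$. Duality gives the case $p>2$, and interpolation gives $p=2$.
\end{proof}

\subsection{The spectrum of the Laplacian}

For $1\leq p<\infty$ let $\Box_p$ be the closure in $L^p(X:\tau)$ of $\Box$ on $C_c^\infty(X:\tau)$. We use the following standard facts about $\Lambda$ (see \cite[Chapter I]{Rob91}). The domain of $\Box_p$ is $\{f\in L^p:\Box f\in L^p\}$. The operator $-\Box_p$ generates a strongly continuous semigroup, given up to a scalar factor by the heat kernel on $G$. For $p>1$ the adjoint of $\Box_p$ is $\Box_{p'}$.

\begin{thm}\label{thm:Spectrum}
The spectrum of $\Box_p$ is $\mathcal P_{|2/p-1|}$, where
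$$ \mathcal P_\eps=\bigcup_{F\subseteq\Delta}\big\{s+|\rho_F|^2(1+\zeta^2):\ s\in S_F,\ |\IM\zeta|\leq\eps\big\}. $$
\end{thm}

\begin{proof}
We first show that $\mathcal P_\eps$ is the set of eigenvalues of the $\mu_F(\nu)$, $\nu\in T_F^\eps$. Let $a\in\Pi\cap\fa_F$. Choose $w\in W$ such that $wa$ is dominant and $w\fa_F=\fa_{F'}$ for some $F'\subseteq\Delta$. Then
$$ |a|^2\leq\ip\rho{wa}\leq|\rho_{F'}||a|. $$
The vectors $\rho-\rho_F$ and $\rho-\rho_{F'}$ are $W$-conjugate, so $|\rho_{F'}|=|\rho_F|$ and $|a|\leq|\rho_F|$. Since $\pm\rho_F\in\Pi$, the Cauchy--Schwarz inequality now gives
$$ \{-\ip\nu\nu:\nu\in T_F^\eps\}=\{|\rho_F|^2\zeta^2:|\IM\zeta|\leq\eps\}. $$
The claim follows from \eqref{eq:Symbol}.

The case $p=2$ is contained in the Plancherel theorem. By duality we may assume $p<2$, and we put $\eps_0=2/p-1$.

Let $z\notin\mathcal P_{\eps_0}$, and choose $\eps>\eps_0$ with $z\notin\mathcal P_\eps$. By Lemma~\ref{lem:Calculus}, $m=(\mu-z)^{-1}e^{-(\mu-z)}$ is a multiplier on the tubes $T_F^\eps$. Theorem~\ref{thm:Multipliers} shows that
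$$ R=\calJ m\calF+\int_0^1e^{-t(\Box_p-z)}\,dt $$
is bounded on $L^p(X:\tau)$. On $C_c^\infty(X:\tau)$ the semigroups for $p$ and for $2$ agree, so $Rf=\calJ\big((\mu-z)^{-1}\calF f\big)$ there. Thus $R(\Box-z)f=f=(\Box-z)Rf$ for all test functions. Since $\Box_p$ is closed and the test functions form a core, $R$ is the inverse of $\Box_p-z$.

Conversely, let $0<\eps<\eps_0$, let $\nu\in T_F^\eps$ be generic, and let $\psi\in\calA_F$ be an eigenvector of $\Box_F$. Then $E_F(\nu:\cdot)\psi$ is a non-zero eigenfunction of $\Box$; call its eigenvalue $z$. By Proposition~\ref{prop:Growth}~(1) it lies in $L^{p'}$, because $1-\eps>1-\eps_0=2/p'$. It is orthogonal to the range of $\Box_p-\bar z$, so $\bar z$ belongs to the spectrum. These points are dense in $\mathcal P_{\eps_0}$, and the spectrum is closed.
\end{proof}

\section{The image of the $L^p$-Schwartz space}

In this section $0<p<2$ and $\eps=2/p-1$. We have to move the center $c$ to the vertex $-\eps\rho$ of $\eps\Pi$, where the contours may run through poles. We approach this vertex from both sides.

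\subsection{Estimates at the boundary of the tubes}

\begin{prop}\label{prop:Boundary}
For every $n\in\N$ there are $C$, $N$ and $n'$ such that
$$ \|\calJ\varphi(x)\|\leq C|\varphi|_{n'}\,d(x)^{-N}(1+|x^+|)^{-n}\omega_{-\eps\rho}(x)\qquad(\varphi\in\calZ^\eps,\ x\in X_+). $$
\end{prop}

\begin{proof}
Choose $\gamma\in\fa^+$ such that $\ip\gamma Y\geq|Y|$ on $\fa^+$, and $\ip\alpha{\gamma_V}\neq0$ for all flats $V$ and all $\alpha\in\Sigma\setminus V^\perp$. For small $\delta>0$ put
$$ c^0=-\eps\rho,\qquad c^-=c^0+\delta\gamma,\qquad c^+=c^0-\delta\gamma. $$
Then $c^-$ lies in the interior of $\eps\Pi$. Given any finite set $\mathcal E$, both $c^\pm$ satisfy \eqref{eq:Generic} for all small $\delta$. So the operators which Lemma~\ref{lem:Shift} attaches to these centers do not depend on $\delta$. Their denominators are at least $C^{-1}\delta^N$ in absolute value on the contours $c_V^\pm+iV$.

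Let $M\in\N$ and write $Y=x^+$. Below, $C$ and $n'$ may depend on $M$, but $N$ does not. We abbreviate
$$ \mathsf B=C|\varphi|_{n'}\,\delta^{-N}(1+|Y|)^Nd(x)^{-N}\omega_{c^0}(x). $$
\begin{enumerate}[(1)]
\item \emph{The inner center.} Let $\Theta_U'$ be obtained from $\Theta_U^{c^-}$ by keeping only the exponents with $\xi+c_U^0\preceq c^0$. Letting $\delta\to0$ in Proposition~\ref{prop:Shifted}, we see that the nodes satisfy $\zeta+c_U^0\in\eps\Pi$, and that the deleted coefficients vanish for $e(\cdot:y)u$. By Lemma~\ref{lem:Transfer},
\begin{equation}\label{eq:Inner}
\calJ\varphi(x)=\sum_U\int_{c_U^-+iU}\Theta_U'[\varphi](\nu:x)\,d\nu\qquad(\varphi\in\calZ^\eps).
\end{equation}

\item \emph{Approximation.} Choose numbers $a_1,\ldots,a_M$ with $\sum a_l=1$ and $\sum a_ll^i=0$ for $0<i<M$. For a large constant $\kappa$ put
$$ \varphi^\delta(\nu)=\sum_{l=1}^Ma_l\,\varphi\big((1-l\kappa\delta)\nu\big). $$
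The $\varphi^\delta$ are Schwartz functions on the tubes over the $4\delta|\gamma|$-neighborhoods of $\eps\Pi\cap\fa_F$ in $\fa_F$, with seminorms bounded uniformly in $\delta$ by those of $\varphi$. Taylor's formula gives
\begin{equation}\label{eq:Approx}
|\varphi^\delta-\varphi|_k\leq C\delta^M|\varphi|_{k+M}\qquad(k\in\N).
\end{equation}
The right side of \eqref{eq:Inner} makes sense for $\varphi^\delta$, although $\varphi^\delta$ need not satisfy the relations. By Lemma~\ref{lem:Series}~(1), replacing $\varphi$ by $\varphi^\delta$ causes an error of at most $\delta^Me^{\delta|\gamma||Y|}\mathsf B$.

\item \emph{The outer center.} Let $Q_U$ be a common denominator of the operators $D_{j,U}^{c^-}$. Apply Lemma~\ref{lem:Shift} to the data $(U,Q_U,c_U^-)$ and the center $c^+$, and call the resulting operators $D_{U,V}$. The set $\Omega$ lies within distance $3\delta|\gamma|$ of $c_U^0$. Hence
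$$ \sum_U\int_{c_U^-+iU}\Theta_U'[\varphi^\delta]=\sum_V\int_{c_V^++iV}\Theta_V^+[\varphi^\delta],\qquad \Theta_V^+=\sum_{U\supseteq V}D_{U,V}\,Q_U\Theta_U'. $$
Letting $\delta\to0$ in \eqref{eq:Support} shows that $\supp D_{U,V}+c_V^0\subseteq\{c_U^0\}$. So the nodes of $\Theta_V^+$ still satisfy $\zeta+c_V^0\in\eps\Pi$, and its exponents still satisfy $\xi+c_V^0\preceq c^0$.

By \eqref{eq:TwoRoutes}, the operator $Q_UA_U^{c^-}$ has polynomial coefficients. The uniqueness in Lemma~\ref{lem:Shift} therefore gives $\sum_UD_{U,V}Q_UA_U^{c^-}=A_V^{c^+}$. Consequently
$$ \Theta_V^+[e(\cdot:y)u](\cdot:x)=A_V^{c^+}(q\Psi_{x,y}u). $$
By Proposition~\ref{prop:Shifted}~(2), only exponents with $\xi+c_V^+\preceq c^+$ occur here.

\item \emph{The two kinds of terms.} By Lemma~\ref{lem:Series}~(1), the terms of $\Theta_V^+[\varphi^\delta]$ with $\xi+c_V^+\preceq c^+$ contribute at most $e^{-\delta|Y|}\mathsf B$.

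For any other $\xi$, let $\ell_\xi[\varphi](\nu,Y)$ be the $\xi$-coefficient of $\Theta_V^+[\varphi]$, multiplied by the common denominator. By (3) and Lemma~\ref{lem:Transfer}, $\ell_\xi[\varphi]$ vanishes to infinite order on $c_V^0+iV$. By \eqref{eq:Approx}, the derivatives of $\ell_\xi[\varphi^\delta]$ of order less than $M$ are then $O(\delta^M)$ on this contour. Its derivatives of order $M$ are bounded between this contour and $c_V^++iV$. Taylor's formula gives
$$ \|\ell_\xi[\varphi^\delta](\nu,Y)\|\leq C\delta^M|\varphi|_{n'}(1+|\xi|+|Y|)^N(1+|\nu|)^{-\dim\fa-1} $$
for $\nu\in c_V^++iV$. Since $\xi+c_V^0\preceq c^0$, we can sum as in Lemma~\ref{lem:Series}~(1). These terms contribute at most $\delta^Me^{\delta|\gamma||Y|}\mathsf B$.

\item \emph{Choice of $\delta$.} Altogether we have shown that
$$ \|\calJ\varphi(x)\|\leq\big(e^{-\delta|Y|}+\delta^Me^{\delta|\gamma||Y|}\big)\mathsf B $$
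for all $\delta$ below a bound depending on $M$. Let $A=n+2N$, and choose $M>A|\gamma|+A$. For large $|Y|$ we take $\delta=A|Y|^{-1}\log|Y|$. Then the bracket is $O(|Y|^{-A})$ and $\delta^{-N}(1+|Y|)^N=O(|Y|^{2N})$, which proves the estimate. For bounded $Y$ we take a fixed $\delta$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The isomorphism theorem}

\begin{thm}\label{thm:Schwartz}
Let $0<p<2$ and $\eps=2/p-1$. Then $\calF:\calC^p(X:\tau)\to\calZ^\eps$ is a topological isomorphism with inverse $\calJ$.
\end{thm}

\begin{proof}
Let $f\in\calC^p(X:\tau)$. We have $\omega_{\eps\rho}\,\omega_{-\eps\rho}=e^{-2\ip\rho{x^+}}$. So by Proposition~\ref{prop:Growth}~(1), the integral defining $\calF_Ff$ converges on $T_F^\eps$ and may be differentiated under the integral sign. Each derivative is bounded by a power of $1+|\nu|$ times a continuous seminorm of $f$. Differentiation under the integral sign also shows that $\calF f$ satisfies all relations.

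The identity $\calF(\Box^kf)=\mu^k\calF f$ extends from $i\fa_F$ to the tube, and $\mu_F(\nu)^{-1}=O(|\nu|^{-2})$ there for large $\nu$. This gives rapid decay. Hence $\calF:\calC^p(X:\tau)\to\calZ^\eps$ is continuous, and $\calJ\calF=\mathrm{id}$ by Theorem~\ref{thm:Plancherel}.

Conversely, let $\varphi\in\calZ^\eps$ and $\omega=(1+|x^+|)^{-n}\omega_{-\eps\rho}$. Proposition~\ref{prop:Boundary} and Lemma~\ref{lem:Packets} bound $\|\calJ\varphi\|_\omega$ by a continuous seminorm of $\varphi$. The same applies to $\Box^l\calJ\varphi=\calJ(\mu^l\varphi)$. By \eqref{eq:Elliptic}, the map $\calJ:\calZ^\eps\to\calC^p(X:\tau)$ is therefore continuous.

Finally, the functional equations in Theorem~\ref{thm:Plancherel} are relations. So $\calF\calJ\varphi=\varphi$ on each $i\fa_F$, and by holomorphy on each $T_F^\eps$.
\end{proof}

\appendix

\section{Estimates near the walls}\label{app:Walls}

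\begin{proof}[Proof of Lemma~\ref{lem:Walls}]
(1) Let $x=k\exp(Y)vH$ and $Z=\operatorname{Ad}(k)\rho/|\rho|$. Then $(\exp(tZ)x)^+=Y+t\rho/|\rho|$, so $d(\exp(tZ)x)\geq t/C$ for $0<t\leq1$. Write $\nabla f=(L_{Z_i}f)_i$. The mean value theorem along this curve gives
$$ \|f\|_\omega\leq C\big(t^{-N}\|f\|_{\omega,N}+t\|\nabla f\|_\omega\big). $$
The interior gradient estimate for $\Lambda$, applied to $g\mapsto f(gx)$ on a ball of radius comparable to $1/r$, gives
$$ \|\nabla f\|_\omega\leq C\big(r\|f\|_\omega+r^{-1}\|\Box f\|_\omega\big). $$
Take $t$ to be a small multiple of $1/r$, and absorb the term $\|f\|_\omega$ on the left.

(2) For $\theta>0$ the weights $\omega_\theta'=\max(\omega,\theta e^{R|x^+|})$ have constants independent of $\theta$, and $\|f\|_{\omega_\theta'}<\infty$. Apply (1) with $r^2$ a large multiple of $1+\|B\|$, absorb the last term, and let $\theta\to0$.
\end{proof}

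\begin{proof}[Proof of Lemma~\ref{lem:Packets}]
By Theorem~\ref{thm:Plancherel} there is $n_0$ with $\|\calJ\varphi\|_{\omega_0}\leq C|\varphi|_{n_0}$. For $\theta>0$ put
$$\omega'=\max(\omega,\theta\omega_0),\qquad \mathsf n'=\mathsf n+\theta|\cdot|_{n_0}.$$
By \eqref{eq:Symbol}, each derivative of $e^{-t\mu}$ and of $t\mu e^{-t\mu}$ is bounded on the tubes, uniformly for $0<t\leq1$. So these operators are bounded for $\mathsf n'$, uniformly in $t$ and $\theta$. They preserve $\calZ^\eps$ by Lemma~\ref{lem:Calculus}. Define
$$ a(t)=\sup_{0\neq\varphi\in\calZ^\eps}\frac{\|\calJ(e^{-t\mu}\varphi)\|_{\omega'}}{\mathsf n'(\varphi)}\qquad(0<t\leq1). $$
This function is bounded, by $C\theta^{-2}$. We have
$$\Box\calJ(e^{-t\mu}\varphi)=\calJ\big(e^{-t\mu/2}\,\mu e^{-t\mu/2}\varphi\big).$$
So Lemma~\ref{lem:Walls}~(1) and the hypothesis give
$$ a(t)\leq C\big(r^N+r^{-2}t^{-1}a(t/2)\big)\qquad(r\geq1), $$
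with $C$ independent of $\theta$. Take $r=Lt^{-1/2}$, where $L\geq1$ satisfies $2^{N/2}CL^{-2}\leq\frac12$. Multiplying by $t^{N/2}$ and taking the supremum over $t$, we obtain $a(t)\leq2CL^Nt^{-N/2}$.

Now insert Taylor's formula
$$ \varphi=\sum_{l=0}^N\frac1{l!}e^{-\mu}\mu^l\varphi+\frac1{N!}\int_0^1t^Ne^{-t\mu}\mu^{N+1}\varphi\,dt. $$
Since $t^Na(t)$ is integrable, this gives $\|\calJ\varphi\|_{\omega'}\leq C\sum_{l\leq N+1}\mathsf n'(\mu^l\varphi)$, with $C$ independent of $\theta$. It remains to let $\theta\to0$.
\end{proof}

\end{document}
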